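# Isolated singularities of stationary Navier–Stokes flows in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singularity at $0$ of a solution of
$$-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{in }B(0,1)\setminus\{0\}\subset\mathbb R^2,$$
whose velocity lies in weak $L^2$, with no restriction on its size. Either $u$ approaches a source–vortex flow at a power rate, or it does so at the rate $(\log\frac1{|x|})^{-1/2}$ with an explicit profile, or the gradient of the vorticity is comparable to $|x|^{-3}$. In particular we classify the singularities with $u=o(1/|x|)$. They are removable in dimension $n\ge3$, but in the plane they need not be, even when the flux, the force and the torque vanish.

## 1 Introduction

The behavior of a steady viscous flow at an isolated singular point is a classical problem for the Navier–Stokes equations
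$$-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\operatorname{div}u=0\qquad\text{in }B(0,1)\setminus\{0\}\subset\mathbb R^n.\tag{1.1}$$
All solutions in this paper are smooth away from $0$. After work of Dyer and Edmunds [5], Shapiro [18], and Choe and Kim [3], Kim and Kozono [12] obtained the following scale-invariant criterion.

**Theorem 1.1** ([12]). *Let $n\ge3$ and let $(u,p)$ solve (1.1). If $u\in L^n(B(0,1))$, or if $u=o(1/|x|)$ as $x\to0$, then the singularity is removable.*

For $n=3$ the Landau solutions show that $o(1/|x|)$ cannot be replaced by $O(1/|x|)$. Miura and Tsai [16] proved that if $|x||u|$ is small, then a Landau solution is the leading term of $u$. Korolev and Šverák [15] proved the corresponding result at infinity.

These theorems leave out the plane, and it is natural to ask what replaces them there. Two things change when $n=2$. First, the fundamental solution of the Stokes system,
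$$E(x)=\frac1{4\pi}\Big(\log\frac1{|x|}\,I+\frac{x\otimes x}{|x|^2}\Big),$$
is much smaller than $1/|x|$. The planar removability theorem of [18] concerns this logarithmic range. Second, the Stokes system has the force-free solution $\cos2\theta\,e_r/r$, which has exactly the critical size. Guillod [6] showed that it cannot be the leading term of a Navier–Stokes flow at infinity. We shall see that it survives at a point, damped by a logarithm and with a universal amplitude. Aviles [1] found a similar law for $-\Delta v=v^{n/(n-2)}$.

From now on $n=2$. We use polar coordinates $(r,\theta)$ with unit vectors $e_r,e_\theta$, and write $\omega=\partial_1u_2-\partial_2u_1$. The simplest singular solutions are the source–vortex flows
$$H_{a,b}=\frac{ae_r+be_\theta}{r},\qquad (a,b)\in\mathbb R^2.$$
By a *spiral flow* we mean a solution in $\mathbb R^2\setminus\{0\}$ with $\omega\not\equiv0$ for which $ru\cdot e_r$ and $ru\cdot e_\theta$ depend only on $\theta+\sigma\log r$, for some $\sigma\in\mathbb R$. Such flows go back to Hamel [8]. They were classified by Šverák [19] for $\sigma=0$ and by Guillod and Wittwer [7] in general.

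For each integer $k\ge1$ we define the *critical curve*
$$\mathcal C_k=\Big\{(a,b):\ a>-2,\quad k^2\Big(1+\frac{b^2}{(4+a)^2}\Big)=4+2a\Big\}.$$
The curve $\mathcal C_2$ passes through $(0,0)$. The points $(0,\pm\sqrt{48})$ of $\mathcal C_1$ are the thresholds in the existence theorem of Hillairet and Wittwer [10] for exterior flows. For $(a,b)\in\mathcal C_k$ we put
$$\sigma=-\frac b{4+a},\qquad\nu=k\sigma,\qquad\alpha^2=\frac{3(4+2a)\big((4+a)^2+4\nu^2\big)}{4+a+12\nu^2},\qquad\gamma=\frac{\nu(11+3a)}{4+a+12\nu^2},$$
with $\alpha>0$. We now state the main result.

**Theorem 1.2.** *Let $(u,p)$ solve (1.1) with $u\in L^{2,\infty}(B(0,\frac12))$, and let $2\pi a$ be the flux of $u$ through the circles $|x|=r$. Then $u=O(1/|x|)$, and exactly one of the following holds as $x\to0$.*

1. *$u=H_{a,b}+O(r^{-1+\delta})$ for some $b\in\mathbb R$ and $\delta>0$.*

2. *There are $k\ge1$ and $b,\theta_0\in\mathbb R$ such that $(a,b)\in\mathcal C_k$ and*
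$$u=H_{a,b}+\frac{\alpha\cos\big(k\theta+\nu\log r+\gamma\log\log\frac1r+\theta_0\big)}{r\sqrt{\log(1/r)}}\,(e_r-\sigma e_\theta)+O\Big(\frac1{r\log(1/r)}\Big).$$

3. *There is $C>0$ such that, for all small $r=|x|$,*
$$C^{-1}\le r^3|\nabla\omega(x)|\le C,\qquad r^2\max_{|y|=r}|\omega(y)|\ge C^{-1}.$$

*For every $(a,b)\in\mathcal C_k$ and every $\theta_0$, Item 2 is realized by a flow that is invariant under the rotation by $2\pi/k$.*

*Remark.* No smallness is assumed. The theorem shows that if one blow-up limit of $u$ at $0$ is irrotational, then the blow-up limit is unique, and it gives the rate of convergence.

The case $a=b=0$ gives the planar substitute for Theorem 1.1.

**Theorem 1.3.** *Let $(u,p)$ solve (1.1) with $u=o(1/|x|)$. Then exactly one of the following holds.*

1. *The singularity is removable.*
2. *$u-Ef$ is Hölder continuous near $0$ for some $f\in\mathbb R^2\setminus\{0\}$.*
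3. *For some $\theta_0\in\mathbb R$,*
$$u=\frac{\sqrt{48}\,\cos(2\theta+\theta_0)}{\sqrt{\log(1/r)}}\,\frac{e_r}r+O\Big(\frac1{r\log(1/r)}\Big).$$

*Item 3 occurs for flows with zero flux, zero force and zero torque.*

Spiral flows fall under Item 3 of Theorem 1.2. They describe that item completely if the vorticity is small along some sequence of circles.

**Theorem 1.4.** *For every $M>0$ there is $\varepsilon>0$ with the following property. If $u$ satisfies Item 3 of Theorem 1.2 and*
$$\limsup_{x\to0}|x||u(x)|\le M,\qquad\liminf_{r\to0}r^2\max_{|x|=r}|\omega|<\varepsilon,$$
*then $u=S+O(r^{-1+\delta})$ for a spiral flow $S$ and some $\delta>0$.*

Interior estimates show that the condition on $\omega$ holds whenever $\limsup|x||u|$ is below an absolute constant. So Theorems 1.2 and 1.4 contain a planar version of the theorem of Miura and Tsai. We do not determine the blow-up limits in Item 3 when the vorticity is large.

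The proofs are arranged as follows.

In Section 2 we write (1.1) as a first order system in the variable $\log r$, following the method of spatial dynamics of Kirchgässner [13]. In Section 3 we prove the bound $u=O(1/|x|)$ and introduce the blow-up limits.

Sections 4 and 5 treat solutions whose scaled vorticity stays small. Near a critical curve the flow is governed by one complex amplitude. We compute the cubic coefficient of its equation by inserting exact spiral flows.

Section 6 contains the step that is not perturbative. We must exclude that the scaled vorticity is alternately small and large, and we have no monotonicity formula. We use instead the winding number of $\nabla\omega$. It is constant near $0$ by the similarity principle of Bers and Vekua [21], and it determines the growth rate of $\nabla\omega$ near a flow $H_{a,b}$. A solution therefore cannot both approach and leave such a flow. Winding numbers were related to asymptotic eigenvalues by Hofer, Wysocki and Zehnder [11] for pseudoholomorphic curves, and zero counting was applied to planar singularities by Chen, Matano and Véron [2].

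Theorem 1.3 is proved in Section 7.

## 2 Preliminaries

Let $t=\log r$ and
$$U=ru\cdot e_r,\qquad V=ru\cdot e_\theta,\qquad\Omega=r^2\omega,\qquad\Pi=r^2\big(p+\tfrac12|u|^2\big).$$
The momentum equation reads $\nabla(p+\frac12|u|^2)+\omega u^\perp=\nabla^\perp\omega$. Hence (1.1) is equivalent to
$$U_t=-V_\theta,\qquad V_t=U_\theta+\Omega,\qquad\Omega_t=(2+U)\Omega+\Pi_\theta,\qquad\Pi_t=2\Pi+V\Omega-\Omega_\theta.\tag{2.1}$$
We write $\langle\cdot\rangle$ for the mean in $\theta$, and $\|\cdot\|$, $\|\cdot\|_1$ for the norms of $L^2(S^1)$, $H^1(S^1)$. The mean $a=\langle U\rangle$ is constant. Put
$$\Gamma=\langle V\rangle,\qquad w=U-a,\qquad v=V-\Gamma,\qquad Z=(w,v,\Omega,\Pi),\qquad N(t)=\max_\theta|\Omega(t,\theta)|.$$
From (2.1),
$$\Gamma'=\langle\Omega\rangle,\qquad\langle\Omega\rangle'=(2+a)\langle\Omega\rangle+\langle w\Omega\rangle,\qquad\langle wv\rangle'=\langle w\Omega\rangle.\tag{2.2}$$
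Therefore
$$T=(2+a)\Gamma+\langle wv\rangle-\langle\Omega\rangle\tag{2.3}$$
is constant. Up to a fixed factor, it is the torque.

Let $X$ be the space of quadruples $(w,v,\Omega,\Pi)$ in $L^2(S^1)$ with $\langle w\rangle=\langle v\rangle=0$, complexified when convenient. Then
$$Z_t=L_{a,\Gamma}Z+(0,0,w\Omega,v\Omega),\tag{2.4}$$
where
$$L_{a,b}Z=\big(-v_\theta,\ \ w_\theta+\Omega-\langle\Omega\rangle,\ \ (2+a)\Omega+\Pi_\theta,\ \ 2\Pi+b\Omega-\Omega_\theta\big).$$
The operator $L_{a,b}$ is a bounded perturbation of the self-adjoint operator $DZ=(-v_\theta,w_\theta,\Pi_\theta,-\Omega_\theta)$, which has eigenvalues $\pm n$ on the Fourier mode $e^{in\theta}$. On the mode $0$ the eigenvalues of $L_{a,b}$ are $2+a$ and $2$. On a mode $n\ne0$ they are $\pm n$ and the roots of
$$P_n(\lambda;a,b)=(\lambda-2)(\lambda-2-a)-n^2-inb.$$
We define
$$\Lambda_0(a,b)=2+a,\qquad\Lambda_{\pm n}(a,b)=2+\frac a2\pm\operatorname{Re}\sqrt{\frac{a^2}4+n^2+inb}\quad(n\ge1),$$
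so that $\Lambda_{\pm n}$ are the real parts of the roots of $P_n$.

**Lemma 2.1.**

1. *$\Lambda_m(a,b)$ is strictly increasing in $m\in\mathbb Z$. If $a=-2$, then $\Lambda_m<0$ exactly when $m<0$.*
2. *For $n\neq0$, $P_n$ has an imaginary root if and only if $(a,b)\in\mathcal C_{|n|}$. This root is $in\sigma$, and it is simple.*

*Proof.* The real part of the square root increases with $n$ and exceeds $|a|/2$. Also $\Lambda_0(-2,b)=0$. This gives Item 1. Item 2 follows from
$$P_n(is)=4+2a-s^2-n^2-i\big(s(4+a)+nb\big),\qquad\partial_\lambda P_n(is)=-(4+a-2is).\tag{2.5}$$
∎

The curves $\mathcal C_k$ are disjoint, and their union $\mathcal C$ is a closed subset of $\{a\ge-\frac32\}$. For $(a,b)\in\mathcal C$ we write $X=X_c\oplus X_h$, where $X_c$ belongs to the imaginary eigenvalues and $X_h$ is its spectral complement.

**Lemma 2.2.** *Let $\mathcal K\subset\mathbb R^2\setminus\mathcal C$ be compact. There are bounded self-adjoint operators $Q_{a,b}$ on the mean-zero elements of $X$, smooth in $(a,b)$ near $\mathcal K$, such that*
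$$2\operatorname{Re}(Q_{a,b}Y,L_{a,b}Y)\ge\|Y\|^2$$
*for all mean-zero $Y\in H^1$. For a fixed $(a,b)\in\mathcal C$, such an operator exists on $X_h$.*

*Proof.* We work mode by mode. For large $|n|$ take $Q=\operatorname{sgn}D$. The left side is then at least $(2|n|-C)\|Y\|^2$.

On each of the finitely many other modes, $L$ acts on the space considered as a matrix without imaginary eigenvalues. Lyapunov's theorem, applied on its stable and unstable subspaces, gives a Hermitian $Q$ with $QL+L^*Q>I$. This condition is open in $L$ and convex in $Q$, so a partition of unity gives smooth dependence on $(a,b)$. ∎

A *half-line* is an interval $I=(-\infty,t_0]$ or $I=[t_0,\infty)$. Limits on $I$ are taken as $|t|\to\infty$.

**Lemma 2.3.** *Let $Y\in C^1(I;X)$, with $Y$ and $Y_t$ bounded. Suppose that $q\in C^1(I)$ satisfies $|q|\le C_0\|Y\|^2$ and $q'\ge\frac12\|Y\|^2$. Then $\|Y\|=O(e^{-|t|/(8C_0)})$.*

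*Proof.* Replacing $(t,q)$ by $(-t,-q)$ if necessary, we may assume $I=(-\infty,t_0]$. We have $q'\ge|q|/(2C_0)$. If $q$ were negative somewhere, it would be unbounded as $t\to-\infty$. Hence $0\le q\le Ce^{t/(2C_0)}$, and $\int_{-\infty}^t\|Y\|^2\le2q(t)$. Since $\|Y\|^2$ is Lipschitz, this gives $\|Y(t)\|^4\le Ce^{t/(2C_0)}$. ∎

We also need the center manifold theorem in the following form.

**Theorem 2.4** ([9, Chapter 2, Theorems 2.20, 3.3 and 3.13]). *Let $\mathcal Z\subset X$ be Hilbert spaces and let $L:\mathcal Z\to X$ be bounded. Assume that, in some strip around $i\mathbb R$, the spectrum of $L$ consists of finitely many imaginary eigenvalues of finite multiplicity. Assume also that $\|(is-L)^{-1}\|_{X\to X}\le C/|s|$ for large real $|s|$. Let $R(Z,\mu)\in\mathcal Z$ be smooth near $(0,\mu_0)\in\mathcal Z\times\mathbb R^2$, with $R(0,\mu_0)=0$ and $D_ZR(0,\mu_0)=0$.*

*Then for each $l$ there is a $C^l$ map $\Psi(Z_c,\mu)\in\mathcal Z\cap X_h$ of $Z_c\in X_c$ and $\mu$, with $\Psi(0,\mu_0)=0$ and $D_{Z_c}\Psi(0,\mu_0)=0$, which has the following properties for $\mu$ near $\mu_0$. The graph of $\Psi(\cdot,\mu)$ is locally invariant for $Z_t=LZ+R(Z,\mu)$. It contains every solution that stays in a fixed neighborhood of $0$ for all $t\in\mathbb R$. If $L$ and $R$ commute with a group of isometries, then $\Psi$ can be chosen to commute with it.*

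## 3 Uniform boundedness of $|x||u(x)|$

We use the interior estimates for (1.1). A bound for $u$ in a ball gives bounds for all derivatives of $u$ in a smaller ball, without any assumption on $p$; see [20].

**Lemma 3.1.** *If $u\in L^{2,\infty}(B(0,\frac12))$, then $u=O(1/|x|)$.*

*Proof.* We use a standard rescaling argument, as in [17]. Suppose that $x_j\to0$ and $|x_j||u(x_j)|\to\infty$. Let $d_j(x)=\frac12|x_j|-|x-x_j|$, and let $y_j$ maximize $d_j|u|$ on $\{d_j\ge0\}$. Put $M_j=|u(y_j)|$. Then $M_jd_j(y_j)\to\infty$, and $|u|\le2M_j$ in $B(y_j,\frac12d_j(y_j))$.

A subsequence of $M_j^{-1}u(y_j+y/M_j)$ converges to a bounded solution $u_\infty$ in $\mathbb R^2$ with $|u_\infty(0)|=1$. By scale invariance, $u_\infty\in L^{2,\infty}(\mathbb R^2)$. But every bounded stationary solution in $\mathbb R^2$ is constant [14, Theorem 5.1]. This is a contradiction. ∎

It follows that $U,V,\Omega,\Pi$ and all their derivatives are bounded as $t\to-\infty$. For $\Pi$ one integrates $\nabla p=O(r^{-3})$. We call a solution of (2.1) on a half-line *bounded* if it has this property. For a bounded solution, exponential decay in $L^2(S^1)$ implies exponential decay of all derivatives, by interpolation. The exponent $\delta>0$ may change from line to line.

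Let $\mathcal E_M$ be the set of solutions of (2.1) on $\mathbb R\times S^1$ with $U^2+V^2\le M^2$ and $\Pi$ bounded. The same estimates bound these solutions and their derivatives in terms of $M$, so $\mathcal E_M$ is compact in $C^\infty_{loc}$.

If $\limsup_{x\to0}|x||u|\le M$, then the translates of the solution by any sequence $t_j\to-\infty$ subconverge to an element of $\mathcal E_M$ with the same $a$ and $T$. We call these elements the *limit solutions* of $u$.

**Lemma 3.2.** *If an element of $\mathcal E_M$ has $N(0)=0$, then $Z\equiv0$. Consequently, for every $\eta>0$ there is $\varepsilon>0$ such that, in $\mathcal E_M$, $N(t)\le\varepsilon$ implies $\|Z(t)\|_1\le\eta$.*

*Proof.* The vorticity solves $\Delta\omega=u\cdot\nabla\omega$, and it vanishes on $|x|=1$ and at infinity. By the maximum principle and unique continuation, $\omega\equiv0$. Then $U-iV$ is a bounded holomorphic function of $t+i\theta$, hence constant. Finally $\Pi_t=2\Pi$ forces $\Pi=0$. The second assertion follows by compactness and translation invariance. ∎

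Applying the lemma to the limit solutions of $u$, we see that $\limsup_{t\to-\infty}N\le\varepsilon$ implies $\limsup_{t\to-\infty}\|Z\|_1\le\eta$.

## 4 Asymptotic behavior away from the critical curves

**Lemma 4.1.** *For each compact $\mathcal K\subset\mathbb R^2\setminus\mathcal C$ there is $\eta>0$ with the following property. Suppose that a bounded solution on a half-line satisfies $(a,\Gamma(t))\in\mathcal K$ and $\|Z(t)\|_1\le\eta$. Then $Z$ and $\Gamma-b$ are $O(e^{-\delta|t|})$ for some $b$ with $(2+a)b=T$.*

*Proof.* Let $Y=Z-\langle Z\rangle$. By (2.4) and (2.2),
$$\|Y_t-L_{a,\Gamma}Y\|\le C\eta\|Y\|,\qquad|\Gamma'|\le C\eta.$$
Hence $q=(Q_{a,\Gamma}Y,Y)$ satisfies $q'\ge(1-C\eta)\|Y\|^2$. For small $\eta$, Lemma 2.3 gives $Y=O(e^{-\delta|t|})$.

The means satisfy
$$\Gamma'=(2+a)\Gamma-T+\langle wv\rangle,\qquad\langle\Omega\rangle=\Gamma',\qquad\langle\Pi\rangle'=2\langle\Pi\rangle+\langle V\Omega\rangle.$$
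A bounded solution on a half-line of $y'=c_1y+c_2+O(e^{-\delta|t|})$ converges exponentially to a zero of $c_1y+c_2$. This is also true for $c_1=0$, where boundedness forces $c_2=0$. We apply this first to $\Gamma$ and then to $\langle\Pi\rangle$. ∎

When $a\ne-2$ we put $b=T/(2+a)$ and $\mu=(a,b)$. Then (2.3) becomes
$$\Gamma=b+\frac{\langle\Omega\rangle-\langle wv\rangle}{2+a}.\tag{4.1}$$

## 5 Asymptotic behavior near the critical curves

Fix $\mu_0=(a_0,b_0)\in\mathcal C_k$, with the corresponding constants $\sigma_0,\nu_0$. Put $K=4+2a_0=k^2+\nu_0^2$. For $\mu$ near $\mu_0$, inserting (4.1) into (2.4) gives the closed equation
$$Z_t=L_{\mu_0}Z+R(Z,\mu),\qquad R=(L_\mu-L_{\mu_0})Z+\big(0,0,w\Omega,(v+\Gamma-b)\Omega\big).\tag{5.1}$$
Conversely, a solution of (5.1) satisfies the last two identities in (2.2). So the function $\Gamma$ defined by (4.1) has $\Gamma'=\langle\Omega\rangle$, and we recover a solution of (2.1). It is smooth by elliptic regularity.

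The map $R$ is a polynomial in $Z\in\mathcal Z:=X\cap H^1$. If $\|Z_1\|_1$, $\|Z_2\|_1$ and $|\mu-\mu_0|$ are at most $\eta\le1$, then
$$\|R(Z_1,\mu)-R(Z_2,\mu)\|\le C\eta\|Z_1-Z_2\|.\tag{5.2}$$
The resolvent bound in Theorem 2.4 holds because $L_{\mu_0}-D$ is bounded. By Lemma 2.1,
$$X_c=\{\operatorname{Re}(Ae^{ik\theta}\zeta):A\in\mathbb C\},$$
where $\zeta\in\mathbb C^4$ is the eigenvector for $i\nu_0$ whose first two components are $1$ and $-\sigma_0$.

Theorem 2.4, with $l=6$, gives a manifold
$$\Xi(A,\mu)=\operatorname{Re}(Ae^{ik\theta}\zeta)+\Psi(A,\mu)$$
on which (5.1) reduces to an equation $A'=g(A,\mu)$. Since $Z=0$ is a solution, $\Psi(0,\mu)=0$.

The rotation $\theta\mapsto\theta+\varphi$ multiplies $A$ by $e^{ik\varphi}$. Hence $g(A,\mu)=F(|A|,\mu)A$, where $F(\rho,\mu)$ is even in $\rho$ and of class $C^5$. Thus
$$A'=F(|A|,\mu)A,\qquad F=\lambda(\mu)+c(\mu)\rho^2+O(\rho^4),\qquad\partial_\rho F=2c(\mu)\rho+O(\rho^3),\tag{5.3}$$
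with $c$ continuous. The tangent plane of the manifold at $0$ is invariant under $L_\mu$ and lies in the modes $\pm k$. So $\lambda(\mu)$ is the root of $P_k(\cdot\,;\mu)$ near $i\nu_0$.

**Lemma 5.1.** *We have*
$$c(\mu_0)=\frac{1-6i\nu_0}{6K(4+a_0-2i\nu_0)}.$$
*In particular, with $\alpha$ and $\gamma$ evaluated at $\mu_0$, $\operatorname{Re}c(\mu_0)=1/(2\alpha^2)>0$ and $\operatorname{Im}c(\mu_0)=-\gamma/\alpha^2$.*

*Proof.* Consider the equation
$$\phi''+\kappa\phi+\phi^2-\langle\phi^2\rangle=0$$
for even, $2\pi$-periodic functions $\phi(z)$ of mean zero. A smooth branch of solutions bifurcates from the simple eigenvalue $\kappa=1$, by [4]. Comparing coefficients gives
$$\phi=\beta\cos z+\frac{\beta^2}6\cos2z+O(\beta^3),\qquad\kappa=1-\frac{\beta^2}6+O(\beta^3),\qquad\beta\to0^+.$$
Define $a$ by $4+2a=K\kappa$. With $z=k\theta+\nu_0t$, and primes denoting $d/dz$, put
$$U=a+K\phi(z),\qquad V=-\sigma_0(U+4),\qquad\Omega=-\frac KkU',\qquad\Pi=\frac K{2k}\Omega'+\sigma_0\Omega.$$
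Then $KU''+4U+U^2$ is constant, so $K\Omega''+(4+2U)\Omega=0$. Substitution shows that (2.1) holds. These are small spiral flows from [7].

By (2.3), $T=-\sigma_0\big((2+a)(4+a)+K^2\langle\phi^2\rangle\big)$. Hence
$$b=-\sigma_0(4+a)-\sigma_0K\beta^2+O(\beta^3).$$
From (2.5) we get $P_k(i\nu_0;\mu)=-\frac16K\beta^2(1-6i\nu_0)+O(\beta^3)$, and then
$$\lambda(\mu)-i\nu_0=-\frac{K\beta^2(1-6i\nu_0)}{6(4+a_0-2i\nu_0)}+o(\beta^2).$$

For small $\beta$ this solution stays near $Z=0$ for all $t$, so it lies on the center manifold. Its coordinate satisfies $A(t)=A(0)e^{i\nu_0t}$. Since $\Psi=o(|A|)$ as $(A,\mu)\to(0,\mu_0)$, the $k$-th Fourier coefficient of $w$ shows that $|A|=K\beta(1+o(1))$. Now (5.3) gives
$$i\nu_0=\lambda(\mu)+c(\mu_0)K^2\beta^2+o(\beta^2),$$
and the formula follows. ∎

Next we show that small solutions on a half-line follow the center manifold.

**Lemma 5.2.** *There is $\eta>0$ with the following property. Suppose that a bounded solution on a half-line has $|\mu-\mu_0|\le\eta$ and $\|Z(t)\|_1\le\eta$. Then on a smaller half-line there is a solution $A_*$ of (5.3), with $|A_*|\le C\eta$, such that*
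$$Z=\Xi(A_*,\mu)+O(e^{-\delta|t|})$$
*uniformly in $\theta$.*

*Proof.* Let $\ell(Z)\in\mathbb C$ be the center coordinate of $Z$, and let $P_h$ be the projection onto $X_h$. Write
$$A=\ell(Z),\qquad Z=\Xi(A,\mu)+W,\qquad e=R(Z,\mu)-R(\Xi(A,\mu),\mu).$$
Then $W\in X_h$, and $\|e\|\le C\eta\|W\|$ by (5.2). The invariance of the manifold gives
$$A'=g(A,\mu)+\ell(e),\qquad W_t=L_{\mu_0}W+P_he-D_A\Psi(A,\mu)\,\ell(e).$$
Lemmas 2.2 and 2.3, with $q=(QW,W)$, give $\|W\|=O(e^{-\delta_0|t|})$. Here $\delta_0$ does not depend on the small number $\eta$. Since $W$ is bounded in $H^1$, it also decays exponentially in the supremum norm.

The function $B=e^{-i\nu_0t}A$ solves $B'=g_0(B)+h$, where $g_0(B)=g(B,\mu)-i\nu_0B$ and $h=O(e^{-\delta_0|t|})$. For small $\eta$, the Lipschitz constant of $g_0$ on $\{|B|\le C\eta\}$ is at most $\delta_0/2$. Consider the map
$$y\mapsto\int_{\pm\infty}^t\big(g_0(B+y)-g_0(B)-h\big),$$
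where the lower limit is the infinite end of the half-line. On a sufficiently remote half-line, it is a contraction of a ball in the norm $\sup e^{\delta_0|t|}|y|$. If $y$ is its fixed point, then $A_*=e^{i\nu_0t}(B+y)$ has the required properties. ∎

**Proposition 5.3.** *After decreasing $\eta$, a solution as in Lemma 5.2 has the following behavior.*

1. *On $(-\infty,t_0]$, either Item 1 or Item 2 of Theorem 1.2 holds, or $u=S+O(r^{-1+\delta})$ for a spiral flow $S$. The last case does not occur if $\mu=\mu_0$.*
2. *On $[t_0,\infty)$, if $\mu=\mu_0$, then $Z$ and $\Gamma-b$ are $O(e^{-\delta t})$.*

*Proof.* If $A_*\equiv0$, then $Z$ decays exponentially, and so does $\Gamma-b$ by (4.1). Otherwise $\rho=|A_*|>0$, and
$$\rho'=\rho\operatorname{Re}F(\rho,\mu),\qquad(\arg A_*)'=\operatorname{Im}F(\rho,\mu).$$
By Lemma 5.1 we can choose $\eta$ so that $\partial_\rho\operatorname{Re}F>0$ for $0<\rho\le C\eta$. The function $\rho$ is monotone and bounded, so it converges to an equilibrium $\rho_*\ge0$.

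If $\mu=\mu_0$, then $\operatorname{Re}F>0$ for $\rho>0$. So $\rho_*=0$ and $\rho$ is increasing. This is impossible on $[t_0,\infty)$, which proves Item 2 of the proposition. Now let $t\to-\infty$.

Suppose $\rho_*>0$. It is a simple zero of $\operatorname{Re}F$, so $\rho\to\rho_*$ exponentially. Hence $A_*-\rho_*e^{i(\nu_*t+\varphi)}$ decays exponentially, for some $\nu_*$ and $\varphi$. The solution $\Xi(\rho_*e^{i(\nu_*t+\varphi)},\mu)$ depends only on $k\theta+\nu_*t$, and its vorticity is not zero by Lemma 3.2. It is the required spiral flow.

Suppose $\rho_*=0$. Then $\operatorname{Re}\lambda(\mu)\ge0$. If $\operatorname{Re}\lambda(\mu)>0$, the decay is exponential. If $\operatorname{Re}\lambda(\mu)=0$, then $\mu\in\mathcal C_k$ and $Z\to0$, so we may start again with $\mu_0=\mu$. Then, unless the new $A_*$ vanishes, Lemma 5.1 gives
$$(\rho^{-2})'=-\alpha^{-2}+O(\rho^2),\qquad(\arg A_*)'=\nu-\gamma\alpha^{-2}\rho^2+O(\rho^4).$$
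The first equation yields $\rho^{-2}\sim\alpha^{-2}|t|$, and then $\rho^{-2}=\alpha^{-2}|t|+O(\log|t|)$. The second then yields
$$\arg A_*=\nu t+\gamma\log|t|+\theta_0+O\Big(\frac{\log|t|}{|t|}\Big).$$
Finally $\Psi(A_*,\mu_0)=O(\rho^2)$, and $\Gamma-b=O(\rho^2)$ by (4.1). Since $\zeta=(1,-\sigma,\dots)$, we obtain Item 2 of Theorem 1.2. ∎

This computation also proves the existence statement in Theorem 1.2. Take $\mu=\mu_0$ and a small $A(0)\ne0$. The solution of (5.3) exists for all $t\le0$, and $\Xi(A,\mu_0)$ is a flow in $B(0,1)\setminus\{0\}$ with the behavior in Item 2. It is invariant under the rotation by $2\pi/k$, which fixes $A$. Other rotations produce every $\theta_0$.

**Corollary 5.4.**

1. *For each $M$ there is $\varepsilon_1>0$ with the following property. If $\limsup_{x\to0}|x||u|\le M$ and $\limsup_{t\to-\infty}N\le\varepsilon_1$, then $u$ has one of the three behaviors in Item 1 of Proposition 5.3.*
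2. *For each $M$, $a$ and $T$ there is $\varepsilon_2>0$ with the following property. If an element of $\mathcal E_M$ with these constants has $N\le\varepsilon_2$ on a half-line, then along it $Z\to0$ and $\Gamma\to b$, where $(2+a)b=T$. On $[0,\infty)$ the convergence is exponential.*

*Proof.* In both cases Lemma 3.2 makes $\|Z\|_1$ as small as we wish for large $|t|$.

For Item 1, cover $\mathcal C\cap\overline{B(0,M+1)}$ by finitely many discs $B(\mu_j,\eta_j/2)$, where $\mu_j\in\mathcal C$ and $\eta_j\le\frac14$ is given by Proposition 5.3. Let $\mathcal K$ be the rest of $\overline{B(0,M+1)}$. If $(a,\Gamma(t))\in\mathcal K$ for all very negative $t$, apply Lemma 4.1. Otherwise $(a,\Gamma(t))$ lies in one of the discs at some very negative time. Then $2+a\ge\frac14$, and (4.1) gives $|\mu-\mu_j|\le\eta_j$. So Proposition 5.3 applies.

For Item 2, if $a=-2$, use Lemma 4.1 with $\mathcal K=\{-2\}\times[-M,M]$. If $a\ne-2$, then $(a,\Gamma)$ stays close to $\mu$ by (4.1). We use Lemma 4.1 if $\mu\notin\mathcal C$, and Proposition 5.3 with $\mu_0=\mu$ if $\mu\in\mathcal C$. ∎

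## 6 Lower bound of the vorticity

We regard $\omega$ as a function of $(t,\theta)$ and put
$$G=e^{2t}(\omega_t-i\omega_\theta)=\Omega_t-2\Omega-i\Omega_\theta,\qquad|G|=r^3|\nabla\omega|.$$
The vorticity equation $\omega_{tt}+\omega_{\theta\theta}=U\omega_t+V\omega_\theta$ becomes
$$(\partial_t+i\partial_\theta)G=2G+\operatorname{Re}\big((U+iV)G\big).\tag{6.1}$$
In $\mathcal E_M$, $G\equiv0$ implies $\Omega\equiv0$, because $\omega$ is then constant and vanishes at infinity.

**Lemma 6.1.** *Suppose that $\limsup_{x\to0}|x||u|\le M$ and $\limsup_{t\to-\infty}N>0$. Then there are $t_1$ and an integer $m$ with $|m|\le M+3$ such that, for $t\le t_1$, $G(t,\cdot)$ has no zeros and has winding number $m$. Moreover*
$$|G(t,\theta)|\le C_Me^{C_M|t-t'|}\,|G(t',\theta')|\tag{6.2}$$
*for $t,t'\le t_1$, where $C_M$ depends only on $M$.*

*Proof.* Choose $t_0$ so that $|U+iV|\le M+1$ for $t\le t_0$. Let $h=G^{-1}(\partial_t+i\partial_\theta)G$ where $t\le t_0$ and $G\ne0$, and let $h=0$ elsewhere. By (6.1), $|h|\le M+3$ and $(\partial_t+i\partial_\theta)G=hG$ for $t\le t_0$.

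The kernel
$$\Phi(t,\theta)=\frac1{2\pi}\Big(\frac1{e^{t+i\theta}-1}+\mathbf 1_{\{t<0\}}\Big)$$
is integrable on the cylinder, and $(\partial_t+i\partial_\theta)(\Phi*h)=h-\langle h\rangle$. Hence
$$s=\Phi*h+\int_{t_0}^t\langle h\rangle$$
is a continuous $H^1_{loc}$ solution of $(\partial_t+i\partial_\theta)s=h$. Its first term is bounded in terms of $M$, and its second term has Lipschitz constant at most $M+3$.

It follows that $Ge^{-s}$ is a holomorphic function of $z=e^{t+i\theta}$ in a punctured disc, of size $O(|z|^{-M-3})$. It is not identically zero, since otherwise $\omega$ is constant near $0$ and $N\to0$. Therefore
$$G=e^sz^m\big(c_0+O(z)\big),\qquad c_0\ne0,\quad m\ge-M-3.$$
If $m>M+3$, then $G\to0$. All limit solutions then have $\Omega\equiv0$, contrary to the hypothesis. The remaining assertions follow from the displayed formula. ∎

We say that an element of $\mathcal E_M$ has *degree $m$* if $G$ has no zeros, has winding number $m$, and satisfies (6.2) for all $t,t'$. Suppose that an element of $\mathcal E_M$ with $\Omega\not\equiv0$ is a limit of translates of solutions satisfying Lemma 6.1, with the same $m$, on intervals exhausting $\mathbb R$. Then (6.2) passes to the limit and shows that its $G$ has no zeros. So it has degree $m$.

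The next lemma is the key step: the degree determines the growth rate.

**Lemma 6.2.** *Let an element of $\mathcal E_M$ have degree $m$. Suppose that $(U,V)\to(a,b)$ uniformly as $t\to+\infty$, or as $t\to-\infty$. Then, in the same direction,*
$$\lim\frac{\log\|G(t)\|}t=\Lambda_m(a,b).$$

*Proof.* Let $t_j$ tend to infinity in that direction, and put
$$f_j(t,\theta)=e^{2t_j}\,\frac{\omega(t_j+t,\theta)-\omega(t_j,0)}{\|G(t_j)\|}.$$
Then $e^{2t}(\partial_t-i\partial_\theta)f_j=G(t_j+t,\theta)/\|G(t_j)\|$. By (6.2) and elliptic estimates, a subsequence converges in $C^1_{loc}$ to a solution $f$ of
$$f_{tt}+f_{\theta\theta}=af_t+bf_\theta\qquad\text{on }\mathbb R\times S^1.$$
The function $\hat G=e^{2t}(f_t-if_\theta)$ has $\|\hat G(0)\|=1$ and satisfies (6.2). Hence it has no zeros, and its winding number is $m$.

Expand $f$ in a Fourier series. The mean of $f$ contributes to $\hat G$ a real multiple $\hat G_0$ of $e^{(2+a)t}$. For $n\ge1$, the modes $\pm n$ of $f$ consist of two terms $\operatorname{Re}(c_\pm e^{\xi_\pm t+in\theta})$, where
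$$\xi_\pm=\frac a2\pm\sqrt{\frac{a^2}4+n^2+inb},\qquad\pm\operatorname{Re}\xi_\pm>0.$$
With $y=c_\pm e^{(\xi_\pm+2)t+in\theta}$, their contributions to $\hat G$ are
$$\hat G_{\pm n}=\operatorname{Re}(\xi_\pm y)+in\operatorname{Im}y.$$
The right side is a real linear function of $y$ with determinant $n\operatorname{Re}\xi_\pm$. So, for each $l\in\mathbb Z$, either $\hat G_l\equiv0$, or $\hat G_l$ has winding number $l$ and $|\hat G_l|$ is comparable to $e^{\Lambda_lt}$. In both cases $\|\hat G_l(t)\|=e^{\Lambda_lt}\|\hat G_l(0)\|$.

Since $|f|\le Ce^{C|t|}$ on the whole cylinder, only finitely many $\hat G_l$ are nonzero. By Lemma 2.1, the one of largest index dominates as $t\to+\infty$, and the one of smallest index dominates as $t\to-\infty$. Both indices must equal the winding number $m$. Thus $\hat G=\hat G_m$ and $\|\hat G(1)\|=e^{\Lambda_m}$.

The sequence $t_j$ was arbitrary, so $\log\|G(t+1)\|-\log\|G(t)\|\to\Lambda_m$. The lemma follows by summation. ∎

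**Proposition 6.3.** *For all $M,\varepsilon_1>0$ there is $\varepsilon>0$ with the following property. If $\limsup_{x\to0}|x||u|\le M$ and $\liminf_{t\to-\infty}N<\varepsilon$, then $\limsup_{t\to-\infty}N\le\varepsilon_1$.*

*Proof.* Otherwise there are solutions $u_j$ with $\limsup|x||u_j|\le M$ and
$$\liminf N_j<\frac1j,\qquad\limsup N_j>\varepsilon_1.$$
Their constants $a_j,T_j$ and their winding numbers $m_j$ are bounded in terms of $M$. After passing to a subsequence, $(a_j,T_j)\to(a,T)$ and $m_j=m$. Let $\varepsilon_2\le\varepsilon_1$ be given by Item 2 of Corollary 5.4 for $M,a,T$.

For large $j$ there are arbitrarily negative times $t_j^-<t_j<t_j^+$ such that
$$N_j(t_j)<\frac1j,\qquad N_j(t_j^\pm)=\varepsilon_2,\qquad N_j\le\varepsilon_2\ \text{ on }[t_j^-,t_j^+].$$
We take them so negative that Lemma 6.1 holds for $u_j$ up to the time $t_j^++j$, and that the translates by these three times lie within $1/j$ of $\mathcal E_M$ in $C^j([-j,j]\times S^1)$. Along a subsequence, the three sequences of translates converge to elements of $\mathcal E_M$ with constants $a,T$.

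The limit at $t_j$ has $N(0)=0$, so its vorticity vanishes by Lemma 3.2. Consequently $t_j^+-t_j^-\to\infty$. The limits at $t_j^\pm$ have $N(0)=\varepsilon_2$, so both have degree $m$.

The limit at $t_j^-$ has $N\le\varepsilon_2$ on $[0,\infty)$. By Corollary 5.4, its velocity $(U,V)$ tends to some $(a,b_+)$ as $t\to+\infty$, and its $G$ decays exponentially. Lemma 6.2 gives
$$\Lambda_m(a,b_+)<0.$$
The limit at $t_j^+$ has $N\le\varepsilon_2$ on $(-\infty,0]$. Its velocity tends to some $(a,b_-)$ as $t\to-\infty$, and its $G$ is bounded. Lemma 6.2 gives
$$\Lambda_m(a,b_-)\ge0.$$
If $a\ne-2$, then $b_+=b_-=T/(2+a)$, and we have a contradiction. If $a=-2$, the two inequalities say that $m<0$ and $m\ge0$, by Lemma 2.1. This is again a contradiction. ∎

*Proof of Theorem 1.2.* Lemma 3.1 gives $u=O(1/|x|)$.

Suppose that $\liminf N=0$. Proposition 6.3, applied with every $\varepsilon_1>0$, gives $N\to0$. A spiral flow has a positive constant $N$, so Corollary 5.4 leaves only Items 1 and 2.

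Suppose that $\liminf N>0$. If $G(t_j,\theta_j)\to0$ for some $t_j\to-\infty$, then (6.2) produces a limit solution with $G\equiv0$, and hence with $\Omega\equiv0$. This is impossible. So $|G|$ is bounded below near the singularity, and Item 3 holds.

Items 1 and 2 exclude each other. Each of them implies $N\to0$ by interpolation, so each excludes Item 3. The existence statement was proved after Proposition 5.3. ∎

*Proof of Theorem 1.4.* Take $\varepsilon_1$ from Corollary 5.4, and then $\varepsilon$ from Proposition 6.3. Of the three behaviors in Corollary 5.4, only the spiral one is compatible with Item 3. ∎

## 7 Proof of Theorem 1.3

We begin with the example. Take the flow constructed after Proposition 5.3 for $\mu_0=(0,0)\in\mathcal C_2$. Here $\sigma=\nu=\gamma=0$ and $\alpha^2=48$, so it has the behavior in Item 3. Its flux and torque vanish.

Let $\mathbb T=\nabla u-u\otimes u-pI$. The force
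$$f=-\int_{|x|=r}\mathbb Te_r$$
does not depend on $r$. For our flow $u(-x)=-u(x)$ and $p(-x)=p(x)$, so $f=0$. Since $u=o(r^{-1})$ and $\mathbb T=o(r^{-2})$, integration by parts gives
$$\lim_{\rho\to0}\int_{|x|>\rho}\big(u\cdot\Delta\varphi+(u\otimes u):\nabla\varphi\big)=0$$
for every divergence-free $\varphi\in C_c^\infty(B(0,1))$. So this singular flow solves the unforced equations across the origin in the principal value sense.

*Proof of Theorem 1.3.* If $u=o(1/|x|)$, every limit solution is zero. Hence Item 1 or Item 2 of Theorem 1.2 holds with $a=b=0$. The second case is Item 3 of Theorem 1.3.

In the first case there is $\delta>0$ such that $u=O(r^{-1+\delta})$ and $\mathbb T=O(r^{-2+\delta})$. So $\mathbb T$ is integrable near $0$. Write a test function as $\varphi(0)+O(r)$ and integrate by parts outside a small disc. We obtain
$$-\Delta u+\operatorname{div}(u\otimes u)+\nabla p=f\delta_0,\qquad\operatorname{div}u=0\qquad\text{in }B(0,1).$$
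Let $\chi$ be a cutoff function equal to $1$ near $0$. Then
$$u-Ef+E*\operatorname{div}(\chi\,u\otimes u)$$
solves the homogeneous Stokes system near $0$, so it is smooth there.

We know that $u\in L^s$ near $0$ for some $s>2$. If $s<4$, the bound $|\nabla E|\le C/|x|$ and the Hardy–Littlewood–Sobolev inequality give $u\in L^{s'}$ near $0$, where
$$\frac12-\frac1{s'}=2\Big(\frac12-\frac1s\Big).$$
After finitely many steps, $u\in L^s$ with $s>4$. Then $u-Ef$ is Hölder continuous near $0$.

If $f\ne0$, this is Item 2. If $f=0$, then $u$ is a bounded weak solution near $0$ and is therefore smooth, which is Item 1. The three items have different growth rates, so they exclude one another. ∎

In particular, a planar singularity with $u=o(1/|x|)$ is removable if and only if its force vanishes and
$$\liminf_{r\to0}\ r\sqrt{\log(1/r)}\,\max_{|x|=r}|u|<\sqrt{48}.$$

## References

[1] P. Aviles, Local behavior of solutions of some elliptic equations, Comm. Math. Phys. 108 (1987), 177–192.

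[2] X.-Y. Chen, H. Matano, L. Véron, Anisotropic singularities of solutions of nonlinear elliptic equations in $\mathbb R^2$, J. Funct. Anal. 83 (1989), 50–97.

[3] H. J. Choe, H. Kim, Isolated singularity for the stationary Navier–Stokes system, J. Math. Fluid Mech. 2 (2000), 151–184.

[4] M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321–340.

[5] R. H. Dyer, D. E. Edmunds, Removable singularities of solutions of the Navier–Stokes equations, J. London Math. Soc. (2) 2 (1970), 535–538.

[6] J. Guillod, Steady solutions of the Navier–Stokes equations in the plane, arXiv:1511.03938.

[7] J. Guillod, P. Wittwer, Generalized scale-invariant solutions to the two-dimensional stationary Navier–Stokes equations, SIAM J. Math. Anal. 47 (2015), 955–968.

[8] G. Hamel, Spiralförmige Bewegungen zäher Flüssigkeiten, Jahresber. Deutsch. Math.-Verein. 25 (1917), 34–60.

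[9] M. Haragus, G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems*, Springer, 2011.

[10] M. Hillairet, P. Wittwer, On the existence of solutions to the planar exterior Navier Stokes system, J. Differential Equations 255 (2013), 2996–3019.

[11] H. Hofer, K. Wysocki, E. Zehnder, Properties of pseudo-holomorphic curves in symplectisations II, Geom. Funct. Anal. 5 (1995), 270–328.

[12] H. Kim, H. Kozono, A removable isolated singularity theorem for the stationary Navier–Stokes equations, J. Differential Equations 220 (2006), 68–84.

[13] K. Kirchgässner, Wave-solutions of reversible systems and applications, J. Differential Equations 45 (1982), 113–127.

[14] G. Koch, N. Nadirashvili, G. Seregin, V. Šverák, Liouville theorems for the Navier–Stokes equations and applications, Acta Math. 203 (2009), 83–105.

[15] A. Korolev, V. Šverák, On the large-distance asymptotics of steady state solutions of the Navier–Stokes equations in 3D exterior domains, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 303–313.

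[16] H. Miura, T.-P. Tsai, Point singularities of 3D stationary Navier–Stokes flows, J. Math. Fluid Mech. 14 (2012), 33–41.

[17] P. Poláčik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555–579.

[18] V. L. Shapiro, Isolated singularities for solutions of the nonlinear stationary Navier–Stokes equations, Trans. Amer. Math. Soc. 187 (1974), 335–363.

[19] V. Šverák, On Landau's solutions of the Navier–Stokes equations, J. Math. Sci. 179 (2011), 208–228.

[20] V. Šverák, T.-P. Tsai, On the spatial decay of 3-D steady-state Navier–Stokes flows, Comm. Partial Differential Equations 25 (2000), 2107–2117.

[21] I. N. Vekua, *Generalized Analytic Functions*, Pergamon Press, 1962.
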